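\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}
\renewcommand{\theequation}{E\thetheorem.\arabic{equation}}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}

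\begin{document}

\title{Automorphisms of Jacobian Poisson fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using valuations at infinity, we extend a theorem of Huang, Tang, Wang and Zhang on Poisson automorphisms of $\kk(x,y,z)$ to quartic, singular and inhomogeneous potentials. We also find the optimal bound for the order of the automorphism group and answer their question about degree four.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial $\Omega\in\kk[x,y,z]$ determines a Jacobian Poisson bracket on the field $\kk(x,y,z)$. Huang, Tang, Wang and Zhang introduced Poisson valuations and used them to prove the following \cite[Theorem 0.12]{HTWZ1}. If $\Omega$ is homogeneous of degree $d\geq5$ and has an isolated singularity, then all Poisson automorphisms of this field are linear, and there are at most $42d(d-3)^2$ of them. They asked whether this theorem and its companions for the surfaces $\Omega=\xi$ \cite[Theorems 0.8 and 0.9]{HTWZ1} remain true when $d=4$. The corresponding degree is also excluded from the versions for Nambu-Poisson algebras \cite[Theorem 0.11]{HTWZ2} and for tensor products \cite[Theorem 0.2]{HN}. Related problems for the field $\kk(x,y)$ are treated in \cite{GZ}.

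In this paper we answer that question and determine the best possible bound. We also show that neither homogeneity nor an isolated singularity is needed: much weaker conditions on the leading form of $\Omega$ suffice.

\subsection{Definitions}
The base field $\kk$ is algebraically closed of characteristic zero. Results quoted over $\mathbb C$ are transferred to $\kk$ by the Lefschetz principle.

\begin{construction}\label{con}
Let $n\geq3$, $A=\kk[x_1,\dots,x_n]$ and $\eta=dx_1\wedge\dots\wedge dx_n$. A \emph{potential} is any nonconstant $\Omega\in A$.
\begin{enumerate}
\item We write $A_\Omega$ for $A$ with the bracket given by
\[
\{f_1,\dots,f_{n-1}\}\,\eta=df_1\wedge\dots\wedge df_{n-1}\wedge d\Omega .
\]
This is a Poisson bracket for $n=3$ and a Nambu-Poisson bracket for $n>3$; we say ``Poisson'' in both cases. For $\xi\in\kk$ put $P_{\Omega-\xi}=A_\Omega/(\Omega-\xi)$. Fraction fields are denoted by $Q(-)$ and Poisson automorphism groups by $\Aut_{Poi}(-)$.
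\item Throughout, $d$ is the degree of $\Omega$, $\Phi$ is its leading form, $H\subset\PP^n$ is the hyperplane at infinity, and $V$ is the divisor $\Phi=0$ on $H$.
\end{enumerate}
\end{construction}

Following \cite{HTWZ1}, we call $\Omega$ an \emph{i.s.\ potential} if $\Omega=\Phi$ and $V$ is smooth. A Poisson algebra has the \emph{Dixmier property} if all its injective Poisson endomorphisms are bijective. For klt and terminal pairs see \cite{KM}.

\begin{definition}\label{def:mild}
A potential is \emph{mild} if $d>n$, $V$ is reduced, and each point of $V$ has a neighborhood in $H$ on which
\[
\text{(a) $(H,\tfrac nd V)$ is terminal,}\qquad\text{or}\qquad
\text{(b) $(H,\tfrac{n+1}{d}V)$ is klt.}
\]
\end{definition}

If $V$ is smooth and $d\geq n+1$, then $\Omega$ is mild, whatever its lower terms are. For $n=3$, conditions (a) and (b) at a point $p$ read
\[
\operatorname{mult}_pV<d/3,\qquad\text{respectively}\qquad \operatorname{lct}_pV>4/d,
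\]
where $\operatorname{lct}$ is the log canonical threshold; see \cite[Theorem 4.5]{KM} for the first. So for $d\geq5$ the curve $V$ may have nodes, ordinary cusps and ordinary points of multiplicity less than $d/2$. For $d\geq 8$ it may have any simple singularities.

\subsection{Results}

\begin{theorem}[Theorems \ref{thm:affine} and \ref{thm:group}]\label{A}
Let $\Omega$ be a mild potential in $n$ variables. Then
\[
\Aut_{Poi}(Q(A_\Omega))=\Aut_{Poi}(A_\Omega),
\]
and this is a finite group of affine transformations. The algebra $A_\Omega$ has the Dixmier property, and so does $Q(A_\Omega)$ if $d\geq n+2$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:bound}]\label{B}
Let $n=3$ and $d\geq4$. The largest order of $\Aut_{Poi}(Q(A_\Omega))$, for $\Omega$ mild of degree $d$, is
\[
b(d):=\begin{cases}168& d=4,\\ 1080& d=6,\\ 6d^2(d-3)&\text{otherwise.}\end{cases}
\]
It is attained by an i.s.\ potential.
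\end{theorem}

For the potentials of \cite{HTWZ1} we obtain the exact range of degrees.

\begin{corollary}\label{C}
For an i.s.\ potential $\Omega\in\kk[x,y,z]$ the following are equivalent.
\begin{enumerate}
\item $d\geq4$.
\item $\Aut_{Poi}(Q(A_\Omega))=\Aut_{Poi}(A_\Omega)$.
\item $\Aut_{Poi}(Q(A_\Omega))$ is finite.
\end{enumerate}
In this case the group consists of graded automorphisms, equals $\Aut_{Poi}(P_\Omega)$, and has order $(d-3)|\Aut(V)|$.
\end{corollary}

Finiteness and the Dixmier property need no local condition on the singularities of $V$.

\begin{theorem}[Theorem \ref{thm:genus}]\label{D}
Let $\Omega\in\kk[x,y,z]$ be any polynomial of degree $d\geq5$. Suppose that its leading form has an irreducible factor of multiplicity one which defines a curve of geometric genus at least $2$. Then $Q(A_\Omega)$ has only finitely many Poisson endomorphisms, and all of them are automorphisms.
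\end{theorem}

Theorem \ref{D} is false for $d=4$, and it is false for genus $0$ and genus $1$ in every degree $d\geq 5$. Theorem \ref{A} becomes false if equality is allowed in either $\operatorname{mult}_pV<d/3$ or $\operatorname{lct}_pV>4/d$. The counterexamples are in Section \ref{sec:ex}.

\subsection{The question on degree four}
By Corollary \ref{C} and Theorem \ref{B}, \cite[Theorem 0.12]{HTWZ1} holds for quartics. The next result shows that \cite[Theorem 0.9]{HTWZ1} holds too, and says exactly when \cite[Theorem 0.8]{HTWZ1} fails.

\begin{theorem}[Theorems \ref{thm:cone} and \ref{thm:K3}]\label{E}
Let $\Omega\in\kk[x,y,z]$ be an i.s.\ potential of degree $4$.
\begin{enumerate}
\item $Q(P_{\Omega-\xi})$ has the Dixmier property for every $\xi\in\kk$.
\item $\Aut_{Poi}(Q(P_\Omega))\cong(\kk(V),+)\rtimes\Aut_{Poi}(P_\Omega)$.
\item Let $\kk=\mathbb C$ and $\xi\neq0$, and let $\rho$ be the Picard number of the K3 surface $\Omega=\xi t^4$. Then $\rho\geq 8$. The group $\Aut_{Poi}(Q(P_{\Omega-\xi}))$ equals the finite group $\Aut_{Poi}(P_{\Omega-\xi})$ if $\rho=8$, and is infinite if $\rho>8$.
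\end{enumerate}
\end{theorem}

The Dixmier property of the rings $P_{\Omega-\xi}$ in degree four is already contained in \cite[Lemma 7.6]{HTWZ1}. Table \ref{tab} collects the answers.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $d=4$ & $d\geq5$\\ \hline
$\Aut_{Poi}(Q(A_\Omega))=\Aut_{Poi}(A_\Omega)$ & always & always \cite{HTWZ1}\\ \hline
largest order of this group & $168$ & $b(d)$\\ \hline
$\Aut_{Poi}(Q(P_\Omega))=\Aut_{Poi}(P_\Omega)$ & never & always \cite{HTWZ1}\\ \hline
$\Aut_{Poi}(Q(P_{\Omega-1}))=\Aut_{Poi}(P_{\Omega-1})$ & iff $\rho=8$ & always \cite{HTWZ1}\\ \hline
Dixmier property of $Q(P_{\Omega-\xi})$ & always & always \cite{HTWZ1}\\ \hline
\end{tabular}
\vskip 1em
\caption{I.s.\ potentials in $\mathbb C[x,y,z]$}\label{tab}
\end{table}

\begin{remark}
\begin{enumerate}
\item In \cite{HTWZ1}, $A_\Omega$ is recovered from $Q(A_\Omega)$ as an intersection of Poisson valuation rings. For quartics the degree valuation is a $1$-valuation, and that intersection collapses. We show instead that the degree valuation is preserved by every Poisson endomorphism.
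\item Comparing log discrepancies under a map that preserves a volume form is a standard device, see for example \cite{ACM,DL}. The weight in Section \ref{sec:genus} is a variant of the weight function of \cite{MN}. The use of non-ruled divisors there goes back to Abhyankar, Matsusaka and Mumford.
\item We do not decide whether $Q(A_\Omega)$ has the Dixmier property for an i.s.\ quartic; see Question \ref{que}. This is not part of the question in \cite{HTWZ1}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

This section translates the Poisson condition into a statement about valuations. Put $K=Q(A_\Omega)$. For a $\kk$-endomorphism $\phi$ of $K$, let $J(\phi)\in K^\times$ be its Jacobian determinant, so that $\phi(\eta)=J(\phi)\eta$. A \emph{simple factor} is an irreducible factor of multiplicity one.

\begin{lemma}\label{lem:jac}
\begin{enumerate}
\item $\phi$ is Poisson if and only if $d(\phi(\Omega))=J(\phi)\,d\Omega$.
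\item Suppose $\Phi$ has a simple factor. Then $\kk(\Omega)$ is algebraically closed in $K$. If $\phi$ is Poisson, there is a nonconstant $h\in\kk(s)$ with $\phi(\Omega)=h(\Omega)$ and $J(\phi)=h'(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\phi$ to the equation defining the bracket. We see that $\phi$ is Poisson exactly when
\[
d\phi(f_1)\wedge\dots\wedge d\phi(f_{n-1})\wedge\bigl(d\phi(\Omega)-J(\phi)\,d\Omega\bigr)=0
\]
for all $f_i$. The assertion follows because the $d\phi(x_i)$ form a basis of the $1$-forms.

(2) The closure of $\Omega=s$ in $\PP^n_{\kk(s)}$ is integral with function field $K$. A smooth point of $V$ is a smooth rational point of this hypersurface, which is therefore geometrically integral. This is the first claim. By (1), $\phi(\Omega)$ is algebraic over $\kk(\Omega)$, and the second claim follows.
\end{proof}

A \emph{divisorial valuation} is one of the form $\nu=r\ord_E$, where $r\geq1$ is an integer and $E$ is a prime divisor on a smooth model of $K$. We call it \emph{prime} if $r=1$. Set
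\[
a(\nu)=r(1+\ord_E\eta).
\]
If $\nu\geq0$ on $A$, then $a(\nu)$ is the log discrepancy of $\nu$ over $\mathbb A^n$. In that case $a(\nu)=1$ if and only if $\nu=\ord_f$ for an irreducible polynomial $f$. The \emph{degree valuation} is $\nu_\infty=\ord_H=-\deg$. Since $\divi\eta=-(n+1)H$ on $\PP^n$, we have $a(\nu_\infty)=-n$.

\begin{lemma}\label{lem:ram}
If $\nu$ is divisorial, so is $\nu\circ\phi$, and $a(\nu\circ\phi)=a(\nu)+\nu(J(\phi))$.
\end{lemma}

\begin{proof}
We may take $\nu=\ord_E$. As $K$ is finite over $\phi(K)$, the residue field of $\nu\circ\phi$ has transcendence degree $n-1$. So $\nu\circ\phi=e\ord_{E'}$ for some $e$ and $E'$ \cite[Lemma 2.45]{KM}. In characteristic zero the ramification formula reads $1+\ord_E\phi(\eta)=e(1+\ord_{E'}\eta)$, which is the assertion.
\end{proof}

Let $X\subset\PP^n$ be the divisor defined by the homogenization of $\Omega$, so $X|_H=V$. Suppose that $\nu$ is negative on some element of $A$. Then its center on $\PP^n$ lies in $H$, and
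\[
m:=-\min_i\nu(x_i)\geq 1,\qquad \nu(H)=m,\qquad \nu(X)=\nu(\Omega)+dm .
\]
The log discrepancy of $\nu$ over $\PP^n$ is $a(\nu)+(n+1)m$. Hence its log discrepancy for the pair $(\PP^n,H+cX)$ is
\begin{equation}\label{eq:ell}
\ell_c(\nu)=a(\nu)-c\,\nu(\Omega)-(cd-n)m .
\end{equation}

\begin{lemma}\label{lem:inv}
Let $c>0$ be rational, and let the center $W$ of $\nu$ be a proper subvariety of $H$.
\begin{enumerate}
\item If $(H,cV)$ is klt near the generic point of $W$, then $\ell_c(\nu)>0$.
\item If it is terminal there and $W$ has codimension at least $2$ in $H$, then $\ell_c(\nu)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mld(W;-)$ for the minimal log discrepancy of prime divisors with center contained in $W$. Inversion of adjunction on smooth varieties \cite[Theorem 0.1]{EMY} gives
\[
\mld(W\cap U;\,U,H+cX)=\mld(W\cap U;\,H\cap U,cV)
\]
for every open $U\subset\PP^n$ meeting $W$. For small $U$, the right side exceeds $0$ in case (1) and exceeds $1$ in case (2).
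\end{proof}

\section{The degree valuation}

In this section we prove that Poisson automorphisms are affine when $\Omega$ is mild. The first result applies to every mild potential, since each of (a) and (b) makes $(H,\frac ndV)$ klt.

\begin{proposition}\label{pro:deg}
Suppose that $d>n$, $V$ is reduced and $(H,\frac ndV)$ is klt. Let $\phi$ be a Poisson endomorphism of $K$. Then $\deg\phi(f)=\deg f$ for all $f\in K^\times$. Moreover $\phi(\Omega)=\alpha\Omega+\beta$ and $J(\phi)=\alpha$ for some $\alpha\in\kk^\times$ and $\beta\in\kk$.
\end{proposition}

\begin{proof}
By \eqref{eq:ell} and Lemma \ref{lem:inv}(1) with $c=n/d$, every divisorial $\nu$ with $\nu(\Omega)<0$ satisfies
\begin{equation}\label{eq:key}
a(\nu)\geq\tfrac nd\,\nu(\Omega),
\end{equation}
with equality only for multiples of $\nu_\infty$. Let $h$ be as in Lemma \ref{lem:jac}(2).

Suppose that $h$ has a pole of order $e$ at some $\xi\in\kk$. Let $f$ be an irreducible factor of $\Omega-\xi$, of multiplicity $r$, and put $\nu=\ord_f\circ\phi$. Then $\nu(\Omega)=-er$, and by Lemma \ref{lem:ram},
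\[
a(\nu)=1-(e+1)r\leq-er<\tfrac nd\,\nu(\Omega).
\]
This contradicts \eqref{eq:key}. So $h$ is a polynomial, say of degree $e\geq1$.

Now put $\nu=\nu_\infty\circ\phi$. Then $\nu(\Omega)=-ed$ and $a(\nu)=-n-(e-1)d$, so \eqref{eq:key} becomes $(e-1)(d-n)\leq0$. Hence $e=1$ and equality holds in \eqref{eq:key}. Thus $\nu$ is a multiple of $\nu_\infty$. The two agree on $\Omega$, so they are equal.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $\Omega$ be mild, and let $\nu$ be divisorial with $a(\nu)=1$ and $\nu(\Omega)\geq0$. Then one of the following holds.
\begin{enumerate}
\item $\nu=\ord_f$ for an irreducible $f\in A$.
\item $d=n+1$, and $\nu(f)\leq0$ for every nonzero $f\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu\geq0$ on $A$, then (1) holds. Otherwise $m\geq1$ and $\nu(X)\geq dm>0$, so the center $W$ of $\nu$ lies in $V$. By \eqref{eq:ell},
\[
\ell_{(n+1)/d}(\nu)\leq1-m\leq0\qquad\text{and}\qquad\ell_{n/d}(\nu)\leq1 .
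\]
By Lemma \ref{lem:inv}(1), condition (b) of Definition \ref{def:mild} fails along $W$, so (a) holds. By Lemma \ref{lem:inv}(2), $W$ is then a component of $V$.

Choose $i$ such that $W$ is not contained in the hyperplane $x_i=0$. Since $V$ is reduced, the local equations $t=1/x_i$ and $u=t^d\Omega$ of $H$ and $X$ form a regular system of parameters of $R=\mathcal O_{\PP^n,W}$. A normal crossing pair is log canonical, so
\[
0\leq\ell_1(\nu)=1-\nu(\Omega)-(d-n)m .
\]
This forces $d=n+1$, $m=1$, $\nu(\Omega)=0$ and $\ell_1(\nu)=0$. A valuation of log discrepancy zero for a normal crossing pair is monomial. So $\nu$ is the monomial valuation of $R$ with $\nu(t)=1$ and $\nu(u)=d$.

For $d=n+1$, condition (b) holds nowhere on $V$, so $(H,\frac ndV)$ is terminal. Hence $V$ is irreducible: blowing up an intersection of two components would give a log discrepancy at most $2-2n/d<1$. Thus $W=V$.

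Let $0\neq f\in A$ have degree $q$, and let $\Phi^j$ be the highest power of $\Phi$ dividing its leading form. Then $jd\leq q$, and $t^qf\in R$ is congruent modulo $t$ to a unit times $u^j$. As $\nu$ is monomial, $\nu(t^qf)\leq jd\leq q$. So $\nu(f)\leq0$.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $\Omega$ be mild and let $\phi$ be a Poisson endomorphism of $K$. Suppose that $\phi(A)\subseteq A$, or that $d\geq n+2$, or that $\phi$ is bijective. Then $\phi$ is an invertible affine change of variables.
\end{theorem}

\begin{proof}
If $\phi(A)\subseteq A$, then each $\phi(x_i)$ is a polynomial of degree one by Proposition \ref{pro:deg}. Since $J(\phi)\neq0$, we are done.

In general, let $g\in A$ be irreducible. By Proposition \ref{pro:deg} and Lemma \ref{lem:ram}, the valuation $\ord_g\circ\phi$ satisfies the hypotheses of Lemma \ref{lem:bad}. If $d\geq n+2$, it is therefore nonnegative on $A$. This holds for all $g$, so $\phi(A)\subseteq A$.

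Finally suppose that $\phi$ is bijective, and let $f\in A$ be irreducible. Since $\deg\phi(f)=\deg f>0$, there is an irreducible $g\in A$ with $\ord_g\phi(f)>0$. The valuation $\ord_g\circ\phi$ is positive on $f$, so it equals $\ord_f$ by Lemma \ref{lem:bad}. Hence $\ord_f\circ\phi^{-1}=\ord_g$ is nonnegative on $A$. This holds for all $f$, so $\phi^{-1}(A)\subseteq A$, and the first case applies to $\phi^{-1}$.
\end{proof}

\section{The order of the automorphism group}

Here we finish the proofs of Theorems \ref{A} and \ref{B}. Let $G(\Phi)$ be the group of graded automorphisms $L$ of $A$ with $L(\Phi)=J(L)\Phi$. By Lemma \ref{lem:jac}(1), these are the graded Poisson automorphisms of $A_\Phi$. Let $\Lin(V)$ be the stabilizer of $V$ in $PGL_n(\kk)$.

\begin{theorem}\label{thm:group}
Let $\Omega$ be mild. Then $G(\Phi)$ is finite, of order $(d-n)|\Lin(V)|$. Taking linear parts embeds $\Aut_{Poi}(K)$ into $G(\Phi)$, and $\Aut_{Poi}(K)=G(\Phi)$ if $\Omega=\Phi$.
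\end{theorem}

\begin{proof}
Suppose that the linear algebraic group $G(\Phi)$ is infinite. Then it contains a subgroup $\{\gamma(\tau)\}$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. The matrix entries of $\gamma(\tau)$ are Laurent polynomials in $\tau$, not all constant, and $\gamma(\tau)(\Phi)=\tau^r\Phi$ for some $r\in\mathbb Z$. Choose $N\in\{2,-2\}$ so that a positive power of $\tau$ occurs in $\gamma(\tau^N)$. Define $\phi(x_i)$ by substituting $\tau=\Phi^N$ in $\gamma(\tau)(x_i)$.

Then $\phi(\Phi)=\Phi^{1+rN}$ is nonconstant. So $\Phi$, and with it each $x_i$, is algebraic over $\phi(A)$, and $\phi$ extends to an endomorphism of $Q(A_\Phi)$. It is Poisson because every $\gamma(\tau)$ is Poisson and $\Phi$ is central. But some $\phi(x_i)$ has degree greater than one, contrary to Proposition \ref{pro:deg}. Hence $G(\Phi)$ is finite.

If $L$ is graded and $L(\Phi)=\alpha\Phi$, then $\lambda L\in G(\Phi)$ exactly when $\lambda^{d-n}=J(L)/\alpha$. So each element of $\Lin(V)$ has $d-n$ lifts to $G(\Phi)$.

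Every $\phi\in\Aut_{Poi}(K)$ is affine, and $\phi(\Omega)=J(\phi)\Omega+\beta$. Comparing leading forms shows that its linear part lies in $G(\Phi)$. If $\phi$ is the translation by a vector $v$, the terms of degree $d-1$ give $\partial_v\Phi=0$. Then $G(\Phi)$ contains every transvection $x\mapsto x+l(x)v$, where $l$ is a linear form with $l(v)=0$. So $v=0$ by finiteness. The last assertion is now clear.
\end{proof}

For smooth curves the next bound is due to Pambianco \cite{Pa} and Harui \cite[Theorem 2.3]{Ha}. We need it for singular curves as well.

\begin{lemma}\label{lem:plane}
Let $V$ be a plane curve of degree $d\geq4$ such that $\Gamma=\Lin(V)$ is finite. Then $|\Gamma|\leq168$ if $d=4$, $|\Gamma|\leq360$ if $d=6$, and $|\Gamma|\leq6d^2$ otherwise.
\end{lemma}

\begin{proof}
By the classification of finite subgroups of $PGL_3$ \cite[Chapter V]{Bli}, in suitable coordinates we are in one of three cases.

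Case 1: $\Gamma$ consists of monomial matrices. Its diagonal subgroup has index at most $6$. The order of this subgroup is the index in $\mathbb Z^2$ of the lattice spanned by the differences of the exponents of $\Phi(x,y,1)$. As this index is finite, three exponents span a nondegenerate triangle, and the index is at most twice its area. The triangle lies in the one with vertices $(0,0),(d,0),(0,d)$. So $|\Gamma|\leq6d^2$.

Case 2: $\Gamma$ fixes $(0:0:1)$ and acts on the line $z=0$ through $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. Write $\Phi=\sum_j z^{d-j}\Phi_j(x,y)$. At least two terms are nonzero because $\Gamma$ is finite. The kernel of the action on the line consists of matrices $\operatorname{diag}(1,1,\lambda)$, so it has order at most $d$. Some $\Phi_j$ with $j\geq1$ is nonzero, and its zeros contain an orbit on the line. The shortest orbits of the three groups have lengths $4$, $6$ and $12$. So the group acting on the line has order at most $5d$, and $|\Gamma|\leq5d^2$.

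Case 3: $\Gamma$ is primitive, of order $36$, $60$, $72$, $168$, $216$ or $360$. The first three orders are less than $6d^2$. The order $168$ violates the bound only for $d=5$. The Klein group is simple, lifts to $SL_3$, and has invariants generated in degrees $4,6,14,21$, so it preserves no quintic. For the orders $216$ and $360$, the commutator subgroup of the preimage of $\Gamma$ in $SL_3$ contains the scalars of order $3$. These must fix $\Phi$. So $3$ divides $d$, and the bound holds.
\end{proof}

\begin{theorem}\label{thm:bound}
If $n=3$ and $\Omega$ is mild, then $|\Aut_{Poi}(K)|\leq b(d)$. For each $d\geq4$, equality holds for some i.s.\ potential.
\end{theorem}

\begin{proof}
The inequality follows from Theorem \ref{thm:group} and Lemma \ref{lem:plane}. For equality take the Klein quartic, the Wiman sextic and the Fermat curves. They are smooth, with $|\Lin(V)|=168$, $360$ and $6d^2$ respectively.
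\end{proof}

\section{Potentials with arbitrary singularities}\label{sec:genus}

This section proves Theorem \ref{D}. Inequality \eqref{eq:key} is no longer available, so we single out the degree valuation by a non-ruledness property. Recall that a surface in characteristic zero is ruled if and only if it is uniruled, and that a non-ruled surface has an effective pluricanonical divisor. The following is assumed throughout the section.

\begin{hypothesis}
$n=3$, $d\geq5$, and $\Phi$ has a simple factor defining a curve $C\subset H$ of geometric genus at least $2$.
\end{hypothesis}

\begin{lemma}\label{lem:big}
Let $S$ be a smooth projective non-ruled surface, and let $D\subset S$ be a smooth irreducible curve of genus at least $2$. Then $K_S+D$ is big, and only finitely many birational self-maps of $S$ send $D$ onto itself.
\end{lemma}

\begin{proof}
After contractions we may assume that no $(-1)$-curve is disjoint from $D$. We have $(K_S+D)\cdot D>0$. Any other curve on which $K_S+D$ is negative is $K_S$-negative. It is then a $(-1)$-curve, and so it misses $D$. Hence $K_S+D$ is nef. A multiple of $K_S$ is effective, so $(K_S+D)^2\geq(K_S+D)\cdot D>0$.

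The pair $(S,D)$ is canonical, so the self-maps in question act on $H^0(S,p(K_S+D))$. For suitable $p$ they therefore embed into the group of projective automorphisms of a surface birational to $S$. This linear algebraic group is finite because $S$ is not uniruled.
\end{proof}

Let $F\subset\mathbb A^3$ be the surface $\Phi=1$. The group $\mu_d$ of $d$th roots of unity acts on it by scalars.

\begin{lemma}\label{lem:nonruled}
\begin{enumerate}
\item $F$ is irreducible and not ruled. Only finitely many of its birational self-maps commute with $\mu_d$.
\item The geometric generic fiber of $\Omega\colon\mathbb A^3\to\mathbb A^1$ is not ruled.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\mu_d$-cover $F\to H$ is obtained by adjoining a $d$th root of $\Phi/z^d$, which has a simple zero along $C$. So $F$ is irreducible and the cover is totally ramified over $C$. Hence a smooth projective equivariant model $S$ of $F$ contains a curve $D$ which is birational to $C$ and fixed pointwise by $\mu_d$. As a fixed curve, $D$ is smooth.

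A plane Cremona transformation of finite order that fixes a curve of genus at least $2$ pointwise has order at most $3$. This refinement of a theorem of Castelnuovo is in \cite{BPV} and \cite[Theorem 3]{Bla}. So $S$ is not rational. Suppose that $S$ is ruled over a curve $B$ of positive genus. The map $S\to B$ is equivariant, and $D$ dominates $B$ because all components of fibers are rational. So $\mu_d$ acts trivially on $B$ and $\kk(B)\subset\kk(H)$, which is impossible.

A birational self-map commuting with $\mu_d$ permutes the finitely many nonrational fixed curves of $\mu_d$ on $S$. Finiteness now follows from Lemma \ref{lem:big}.

(2) Let $\widetilde\Omega(x,y,z,t)$ be the homogenization of $\Omega$. Consider the family of surfaces $\widetilde\Omega(x,y,z,\tau t)=t^d$ in $\PP^3$, with parameter $\tau$. For $\tau\neq0$ the member is isomorphic to the closure of $\Omega=\tau^{-d}$. For $\tau=0$ it is the closure of $F$. By Matsusaka's theorem \cite[Theorem IV.1.6]{Kol}, applied to the normalization of the family, a geometrically ruled generic fiber has only ruled components in the special fiber. So (2) follows from (1).
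\end{proof}

A divisorial valuation $\nu$ is \emph{horizontal} if it is trivial on $\kk(\Omega)$. Otherwise it is \emph{vertical} and lies over a point $\xi\in\PP^1$. Its \emph{weight} is
\[
w(\nu)=a(\nu)-\varepsilon(\nu),\qquad
\varepsilon(\nu)=\begin{cases}0&\text{$\nu$ horizontal,}\\ \nu(\Omega-\xi)&\text{$\nu$ over $\xi\in\kk$,}\\ \nu(\Omega)&\text{$\nu$ over $\infty$.}\end{cases}
\]
(Products of logarithmic differentials have at most simple poles, so $\nu$ is a $w(\nu)$-valuation in the sense of \cite[Definition 1.1]{HTWZ1}.)

Let $\nu$ be prime, with residue field $R_\nu$. If $\nu$ is horizontal, then $R_\nu$ is the function field of a curve over $\kk(\Omega)$. The genus of its geometric components is called the \emph{genus} of $\nu$. If $\nu$ is vertical, let $\pi\in\kk(\Omega)$ be a local parameter at $\xi$. The associated graded ring is $\gr_\nu K=R_\nu[\varpi^{\pm1}]$ with $\varpi$ of degree one, and the class of $\pi$ is $\bar\pi=\theta\varpi^r$ with $\theta\in R_\nu^\times$ and $r\geq1$. So $\gr_\nu K/(\bar\pi-1)$ is a product of copies of the field
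\[
M_\nu=R_\nu(\theta^{1/r}).
\]
This is the function field of a surface over $\kk$, and it does not depend on the choices.

\begin{definition}
Let $\Sigma$ be the set of prime valuations $\nu$ of $K$ such that either
\begin{enumerate}
\item $\nu$ is horizontal of positive genus and $w(\nu)\geq2$, or
\item $\nu$ is vertical, $M_\nu$ is not ruled and $w(\nu)\geq1$.
\end{enumerate}
\end{definition}

Let $\nu_C$ be the monomial valuation of $\mathcal O_{\PP^3,C}$ that takes the values $1$ and $d$ on the regular parameters $1/z$ and $\Omega/z^d$.

\begin{lemma}\label{lem:finite}
The set $\Sigma$ is finite and contains $\nu_C$ and $\nu_\infty$.
\end{lemma}

\begin{proof}
The valuation $\nu_C$ is horizontal with residue field $\kk(C)(\Omega)$. Since $\ell_1(\nu_C)=0$, equation \eqref{eq:ell} gives $w(\nu_C)=d-3\geq2$. Also $w(\nu_\infty)=d-3$ and $M_{\nu_\infty}=\kk(F)$. So both lie in $\Sigma$.

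Choose a smooth projective model $Y$ of $K$ on which $\Omega\colon Y\to\PP^1$ is a morphism whose fibers have simple normal crossing support. We claim that every $\nu\in\Sigma$ is a divisor on $Y$. In the horizontal case this holds because exceptional curves over the generic fiber have genus zero.

Let $\nu$ be vertical and not a divisor on $Y$. It is reached by repeatedly blowing up its center and localizing \cite[Lemma 2.45]{KM}. At every stage $\pi$ is a unit times a monomial in regular parameters. At the last stage $\nu$ is the order valuation of a regular local ring of dimension $q\geq2$, with residue field $\kappa$, say. Then $\gr_\nu K$ is the graded fraction ring of $\kappa[T_1,\dots,T_q]$, and $\bar\pi$ is a monomial with coefficient in $\kappa^\times$. The hypersurface $\bar\pi=1$ in $\mathbb A^q_\kappa$ is geometrically a union of rational varieties of dimension $q-1\geq1$. So $M_\nu$ is uniruled and $\nu\notin\Sigma$. This proves the claim.

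Only finitely many divisors of $Y$ lie over $\infty$. Every other member of $\Sigma$ has $a(\nu)\geq2$, and so is a component of the zero divisor of $\eta$ on $Y$.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $\phi$ be a Poisson endomorphism of $K$. Then $\nu\mapsto\nu\circ\phi$ permutes $\Sigma$. No prime valuation outside $\Sigma$ is sent to a multiple of a member of $\Sigma$.
\end{lemma}

\begin{proof}
Write $\phi(\Omega)=h(\Omega)$. Clearly $\nu$ is horizontal if and only if $\nu\circ\phi$ is. If $\nu$ restricts to $r\ord_\xi$ on $\kk(\Omega)$, then $\varepsilon(\nu)=r(1+\ord_\xi d\Omega)$. So the ramification formula for $h$ gives $\varepsilon(\nu\circ\phi)=\varepsilon(\nu)+\nu(h'(\Omega))$. This also holds, trivially, for horizontal $\nu$. By Lemmas \ref{lem:jac}(2) and \ref{lem:ram}, $w(\nu\circ\phi)=w(\nu)$.

Let $\nu'\in\Sigma$. As $K$ is finite over $\phi(K)$, there is a prime $\nu$ with $\nu\circ\phi=e\nu'$ for some $e\geq1$. We show that every such $\nu$ lies in $\Sigma$. First, $w(\nu)=e\,w(\nu')$. In the horizontal case the curve of $\nu$ covers that of $\nu'$, so it has positive genus. In the vertical case $\phi$ induces a map $\gr_{\nu'}K\to\gr_\nu K$. After rescaling $\pi$, it sends $\bar\pi'$ to a power of $\bar\pi$. So $M_\nu$ is a finite extension of $M_{\nu'}$ and is not ruled.

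Thus the members of the finite set $\Sigma$ have pairwise disjoint nonempty sets of preimages, all contained in $\Sigma$. Hence each has exactly one preimage, and $\nu\mapsto\nu'$ is a permutation. Multiplying the equations $w(\nu)=e\,w(\nu')$ over $\Sigma$ shows that $e=1$ each time.
\end{proof}

\begin{theorem}\label{thm:genus}
Every Poisson endomorphism of $K$ is bijective, and $\Aut_{Poi}(K)$ is finite.
\end{theorem}

\begin{proof}
Step 1: endomorphisms are bijective. By Lemma \ref{lem:perm}, a given Poisson endomorphism has a power $\psi$ that fixes $\nu_\infty$ and $\nu_C$. Write $\psi(\Omega)=h(\Omega)$. Since $\deg\psi(\Omega)=d$, the function $h$ has a simple pole at $\infty$.

Suppose that $h$ also has a pole at $\xi\in\kk$. By Lemma \ref{lem:jac}(2), $\kk(h(\Omega))$ is algebraically closed in $\psi(K)$. So $\psi(K)$ and $\kk(\Omega)$ are linearly disjoint over it. The valuations $\nu_\infty|_{\psi(K)}$ and $\ord_\xi$ are equivalent on $\kk(h(\Omega))$. Up to scaling they therefore have a common extension to the compositum, and then to a prime valuation $\nu$ of $K$. Now $\nu\neq\nu_\infty$, while $\nu\circ\psi$ is a multiple of $\nu_\infty$. This contradicts Lemma \ref{lem:perm}. So $h$ has degree one.

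By Lemma \ref{lem:perm} again, $\nu_C$ is the only extension of its restriction to $\psi(K)$, and it is unramified. So $[K:\psi(K)]$ is the degree of the endomorphism induced on the residue field $\kk(C)(\Omega)$. That endomorphism maps $\kk(C)$ into itself because $C$ is not rational, and onto itself because $C$ has genus at least $2$. It also maps $\kk(\Omega)$ onto itself. So $\psi$ is bijective, and so is the given endomorphism.

\smallskip
Let $G\subseteq\Aut_{Poi}(K)$ be the stabilizer of $\nu_\infty$ and $\nu_C$. It has finite index, so it suffices to show that $G$ is finite. Each $\phi\in G$ satisfies $\phi(\Omega)=\alpha\Omega+\beta$ and $J(\phi)=\alpha$. It induces an automorphism $\bar\phi$ of $\gr_{\nu_\infty}K$, which sends $x_i$ to the leading form of $\phi(x_i)$ and satisfies $\bar\phi(\Phi)=\alpha\Phi$.

\smallskip
Step 2: the homomorphism $\phi\mapsto\bar\phi$ has finite image. The functions $\alpha^{-1/d}\bar\phi(x_i)$ are homogeneous of degree one. They define a birational self-map of $F$ commuting with $\mu_d$. By Lemma \ref{lem:nonruled}(1), $G$ acts on $\kk(H)$ through a finite group. If $\bar\phi$ is trivial on $\kk(H)$, then $\bar\phi(x_i)=\lambda x_i$ for some $\lambda\in\kk(H)$ with $\lambda^d=\alpha$. So $\lambda\in\kk$. The leading form of $J(\phi)=\alpha$ is then $\lambda^3$, whence $\lambda^{d-3}=1$.

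\smallskip
Step 3: a finite-dimensional $G$-stable subspace generates the field $K$. Take $Y$ as in Lemma \ref{lem:finite}, and such that $\nu_C=\ord_T$ for a smooth divisor $T\subset Y$. Put $K_Y=\divi\eta$, and let $Y_\infty$ be the polar divisor of $\Omega$. For $p,q\geq1$ set
\[
W_{p,q}=H^0\bigl(Y,\,p(K_Y+T)+qY_\infty\bigr)\subset K .
\]
The pair $(Y,T)$ is canonical, which means that $a(\nu)-1\geq\nu(K_Y+T)$ for every prime $\nu$ exceptional over $Y$. Hence $f\in W_{p,q}$ if and only if
\[
\nu(f)+p\bigl(a(\nu)-1+\delta_{\nu,\nu_C}\bigr)+q\max\{0,-\nu(\Omega)\}\geq0
\]
for every prime valuation $\nu$ of $K$, where $\delta$ is the Kronecker symbol. By Lemma \ref{lem:ram}, these conditions are permuted by $G$.

By Lemmas \ref{lem:nonruled}(2) and \ref{lem:big}, the latter applied over the algebraic closure of $\kk(\Omega)$, the divisor $K_Y+T$ is big on the generic fiber. Choose $p$ such that the sections of $p(K_Y+T)$ on that fiber generate $K$ over $\kk(\Omega)$. For large $q$ these sections are spanned over $\kk(\Omega)$ by $W_{p,q}$. Then $W=W_{p,q}+\kk+\kk\Omega$ is the required subspace.

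\smallskip
Step 4: if $\bar\phi$ is the identity, so is $\phi$. In this case $\alpha=1$ and $\phi-1$ strictly lowers degrees. The degree takes finitely many values on $W$, so $\phi$ is unipotent on $W$. Suppose $\phi\neq1$. The Zariski closure of $\langle\phi\rangle$ in $GL(W)$ is then $\mathbb G_a$, and it preserves the subvariety $\Spec\kk[W]\subset W^*$, where $\kk[W]\subset K$ is the subalgebra generated by $W$. So $\partial=\log\phi$ is a nonzero locally nilpotent derivation of $\kk[W]$, with $\partial\Omega=\beta$.

Let $K^\partial$ be its field of constants. There is $\vartheta\in K$ with $\partial\vartheta=1$, and $K=K^\partial(\vartheta)$ for any such $\vartheta$. If $\beta=0$, then $\kk(\Omega)\subset K^\partial$, and the generic fiber of $\Omega$ is ruled. If $\beta\neq0$, take $\vartheta=\Omega/\beta$. The generic fiber is then birational to a base change of the unirational surface with function field $K^\partial$. Both cases contradict Lemma \ref{lem:nonruled}(2).

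By Steps 2 and 4, $G$ is finite.
\end{proof}

\section{Quartic potentials}

We now turn to the surfaces $\Omega=\xi$. Let $\Omega\in\kk[x,y,z]$ be an i.s.\ potential of degree $d\geq4$. By \cite[Lemma 7.6]{HTWZ1}, which includes $d=4$, every injective Poisson endomorphism of $P_{\Omega-\xi}$ is induced by a graded automorphism $L$ of $A$. Then $L(\Omega)=\alpha\Omega$ for some $\alpha$, and $L\{f,g\}=\alpha J(L)^{-1}\{Lf,Lg\}$. Hence
\[
\Aut_{Poi}(P_{\Omega-\xi})\subseteq G(\Omega)=\Aut_{Poi}(P_\Omega),
\]
and these groups are finite. For the rest of the section $d=4$. By Theorem \ref{thm:group}, $G(\Omega)$ then maps isomorphically onto $\Lin(V)=\Aut(V)$.

\begin{theorem}\label{thm:cone}
$Q(P_\Omega)$ has the Dixmier property, and
\[
\Aut_{Poi}(Q(P_\Omega))\cong(\kk(V),+)\rtimes\Aut_{Poi}(P_\Omega).
\]
\end{theorem}

\begin{proof}
The bracket vanishes on the degree zero subfield $\kk(V)$, since it has transcendence degree one. Put $u=x/z$. Then $\{u,z^{-1}\}=\Omega_y/z^3\in\kk(V)^\times$. So $p=z^2/\Omega_y$ satisfies $\{u,p\}=1$ and $Q(P_\Omega)=\kk(V)(p)$. Thus $\{u,-\}=\partial/\partial p$, and $\{g,p\}=dg/du$ for $g\in\kk(V)$. For each $f\in\kk(V)$, the substitution $p\mapsto p+f$ over $\kk(V)$ is therefore a Poisson automorphism.

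Let $\phi$ be any Poisson endomorphism. Since $V$ has genus $3$, $\phi$ restricts to an automorphism of $\kk(V)$. After composing with a unique element of $\Aut_{Poi}(P_\Omega)$, we may assume that this restriction is the identity. Then $\{u,\phi(p)-p\}=0$, so $\phi(p)-p\in\kk(V)$. Both assertions follow.
\end{proof}

Now let $\xi\neq0$, and let $S\subset\PP^3$ be the K3 surface $\Omega=\xi t^4$. We identify $V$ with the curve $t=0$ on $S$. Over $\mathbb C$ we use the Torelli theorem, the faithfulness of the action of $\Aut(S)$ on $H^2(S,\mathbb Z)$, and the fact that it acts on $H^{2,0}(S)$ through a finite group; see \cite{Hu}. We also use the following part of Nikulin's classification \cite{Ni}, which is tabulated in \cite{Ro}.

\begin{lemma}[Nikulin]\label{lem:nik}
Suppose that a complex projective K3 surface has finite automorphism group and even Picard number at least $10$. Then its N\'eron--Severi lattice is $2$-elementary, or is $U\oplus E_6\oplus A_2$, or is $U\oplus E_8\oplus A_2$.
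\end{lemma}

\begin{theorem}\label{thm:K3}
Let $\xi\neq0$.
\begin{enumerate}
\item $Q(P_{\Omega-\xi})$ has the Dixmier property. Its Poisson automorphisms are the symplectic automorphisms of $S$.
\item Let $\kk=\mathbb C$. The Picard number $\rho$ of $S$ is at least $8$. If $\rho=8$, then $\Aut_{Poi}(Q(P_{\Omega-\xi}))=\Aut_{Poi}(P_{\Omega-\xi})$. If $\rho>8$, then $\Aut_{Poi}(Q(P_{\Omega-\xi}))$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The form $\omega=dx\wedge dy/\Omega_z$ is regular on $S$, and $df\wedge dg=\{f,g\}\,\omega$. So a Poisson endomorphism is a dominant rational self-map $\phi$ of $S$ with $\phi^*\omega=\omega$. All data are defined over a finitely generated field, so we may compute $\deg\phi$ over $\mathbb C$. There
\[
\int_S\omega\wedge\bar\omega=\int_S\phi^*(\omega\wedge\bar\omega)=\deg\phi\int_S\omega\wedge\bar\omega ,
\]
so $\phi$ is birational. Since $S$ is a minimal non-ruled surface, $\phi$ is an automorphism.

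(2) By (1), $\Aut_{Poi}(P_{\Omega-\xi})$ consists of the symplectic automorphisms that preserve $V$. Let $\sigma$ be the automorphism $t\mapsto it$, and put $\iota=\sigma^2$. The fixed locus of $\iota$ is $V$, and $S/\iota$ is a del Pezzo surface of degree $2$. So the $\iota$-invariant part of $H^2(S,\mathbb Z)$ has rank $8$ and lies in $\NS(S)$. On the transcendental lattice $T$ we therefore have $\sigma^2=\iota=-1$. Hence $T$ has even rank, and $\rho$ is even and at least $8$.

Suppose $\rho=8$. Then $\iota$ acts by $1$ on $\NS(S)$ and by $-1$ on $T$, so it is central in $\Aut(S)$. Every automorphism thus preserves $V$, and the two groups agree.

Suppose that $\rho\geq10$ and that the symplectic automorphism group is finite. Then $\Aut(S)$ is finite, and Lemma \ref{lem:nik} applies. The discriminant form of $T$ is the negative of that of $\NS(S)$, and $\sigma$ induces an isometry of it with square $-1$. For $U\oplus E_8\oplus A_2$ the discriminant group is $\mathbb Z/3$. For $U\oplus E_6\oplus A_2$ it is a hyperbolic plane over $\mathbb F_3$, whose orthogonal group is $(\mathbb Z/2)^2$. Neither has such an isometry, so $\NS(S)$ is $2$-elementary.

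The isometry $(1,-1)$ of $\NS(S)\oplus T$ therefore extends to $H^2(S,\mathbb Z)$. By the Torelli theorem it comes from an involution $\iota'$ of $S$, which is central. So $\iota'$ descends to $S/\iota$ and acts trivially on its Picard group. It then descends to an automorphism of $\PP^2$ fixing seven points in general position, so it is trivial on $S/\iota$. Hence $\iota'=\iota$ and $\rho=8$, a contradiction.
\end{proof}

Both cases occur: $\rho=8$ for a very general quartic $\Omega$ \cite{Kon}, while the Fermat quartic has $\rho=20$.

\section{Examples}\label{sec:ex}

The examples below show that the numerical hypotheses of our theorems cannot be relaxed. Each is checked with Lemma \ref{lem:jac}(1).

\begin{example}\label{ex:zero}
Let $\Omega=x^{d-1}z+y^d$ with $d\geq2$, so that $V$ is irreducible of genus $0$. The substitution $z\mapsto z+x^{1-d}$ has Jacobian $1$ and sends $\Omega$ to $\Omega+1$. It is a Poisson automorphism of $K$ of infinite order, and it does not preserve $A$. For $\Omega=z$ the same is true of $y\mapsto y+x^{-1}$.
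\end{example}

\begin{example}\label{ex:one}
Let $\Theta$ be a cubic form defining a smooth curve $E$. Choose coordinates so that the line $z=0$ contains two points $p,q\in E$ with $p-q$ of infinite order. Put $u=x/z$, $v=y/z$ and $\theta=\Theta(u,v,1)$. The cubics $\theta=s$ all pass through $p$ and $q$. Translation by $p-q$ on the generic one is an automorphism $\tau$ of $\kk(u,v)$. It has infinite order, as one sees at $s=0$. It fixes $\theta$ and the invariant differential $du\wedge dv/d\theta$, so it fixes $du\wedge dv$.

Extend $\tau$ to $K$ by $\tau(z)=z$. Then $\tau$ fixes $\Theta$ and $\eta=z^2\,du\wedge dv\wedge dz$. So it is Poisson for every potential in $\kk[z,\Theta]$. With a flex as origin, we may take $p$ nontorsion and $q=0$, in which case $z=0$ is transversal to $E$. We may also take $q=-2p$, in which case $z=0$ is tangent at $p$.
\begin{enumerate}
\item Let $\Omega=\Theta$. Then $\tau$ does not preserve $A$. Otherwise it would be linear, being homogeneous of degree one, and this contradicts the finiteness of $\Lin(E)$.
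\item Let $z=0$ be transversal, and let $\Omega=\prod_{j=1}^m(\Theta-s_jz^3)$ with $m\geq2$ and general $s_j$. Then $V$ is reduced of degree $d=3m$. It has three singular points, each analytically of the form $\prod_j(v-s_ju^3)=0$. Their multiplicity is exactly $d/3$, and their log canonical threshold is exactly $4/d$. Yet $\Aut_{Poi}(K)$ contains the nonpolynomial element $\tau$ of infinite order.
\item Let $d\geq5$, $j=\lfloor d/2\rfloor$ and $p=(0:1:0)$. Take $z=0$ transversal if $d$ is odd and tangent at $p$ if $d$ is even. The coefficient of $v^2$ in $\theta$ then has degree $d-2j$ in $u$. So $\theta_1=\theta(u,v+u^j)$ has degree $d$, and $\Omega=z^d\theta_1$ defines an irreducible curve of genus $1$. A conjugate of $\tau$ by the substitution $v\mapsto v+u^j$ fixes $\Omega$ and $\eta$. So $\Aut_{Poi}(K)$ is infinite.
\end{enumerate}
\end{example}

\begin{example}\label{ex:node}
Let $\Omega=xyz^2+x^4+y^4$. The only singularity of $V$ is a node, so $V$ is irreducible of genus $2$. With $u=y/x$ and $v=xz$ we have
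\[
\Omega=uv^2+(1+u^4)x^4,\qquad \eta=dx\wedge du\wedge dv .
\]
So $K$ is the function field of a curve of genus one over $\kk(u,\Omega)$, on which the polar divisor $D$ of $x$ has degree $2$. Send a point $p$ of this curve to the point linearly equivalent to $2D-3p$. This map has degree $9$ and multiplies the invariant differential $dx/v$ by $-3$. As an endomorphism of $K$, it fixes $\Omega$ and has Jacobian $-3$. Composing it with $(x,y,z)\mapsto-3(x,y,z)$ gives $\phi$ with $\phi(\Omega)=81\,\Omega$ and $J(\phi)=81$. So $\phi$ is a Poisson endomorphism of degree $9$, and Theorem \ref{D} fails for $d=4$.
\end{example}

\begin{proof}[Proof of Corollary \ref{C}]
If $d\geq4$, then $\Omega$ is mild, and Theorems \ref{thm:affine} and \ref{thm:group} give (2) and (3). The group is $G(\Omega)$, which equals $\Aut_{Poi}(P_\Omega)$ by the first paragraph of Section 5. Its order is as stated, because $\Lin(V)=\Aut(V)$ for a smooth plane curve of degree at least $4$.

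For $d=1$ and for $d=2$ there is one i.s.\ potential up to a linear change of variables, and (2) and (3) fail by Example \ref{ex:zero}. For $d=3$ they fail by Example \ref{ex:one}(1).
\end{proof}

For an i.s.\ quartic, Proposition \ref{pro:deg} shows that every Poisson endomorphism of $Q(A_\Omega)$ preserves degrees. That proposition also applies to Example \ref{ex:node}, so it cannot by itself settle the following.

\begin{question}\label{que}
Does $Q(A_\Omega)$ have the Dixmier property for every i.s.\ potential $\Omega\in\kk[x,y,z]$ of degree $4$?
\end{question}

\end{document}
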